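\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}{\mathbf{a}}

\begin{document}

\title{A $g$-theorem for sphere bundles over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-theorem for manifolds says that the $\tg$-vector of a closed $(d-1)$-dimensional homology manifold counts an order ideal of monomials. We strengthen it over $\F_2$. If $\beta_j \neq 0$ and $j<\lfloor d/2\rfloor$, then the monomials can be required to have degree at most $j$ in the last $d+1-j$ variables.

For $j=1$ the new condition is also sufficient. As a result we determine all $f$-vectors of triangulations of $S^1 \times S^{d-2}$, and of the nonorientable $S^{d-2}$-bundle over $S^1$, for every $d \ge 4$.
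\end{abstract}

\maketitle

\section{Introduction}

The $f$-vector of a simplicial complex records how many faces it has in each dimension. Given a manifold, one would like to know exactly which $f$-vectors occur among its triangulations. The model for an answer is the $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{St80}, which identifies the $g$-vectors of simplicial polytopes with the M-vectors.

In \cite{Sw} Swartz advanced this problem in two directions. First, he proved that Lefschetz properties of vertex links pass to the face ring of a homology manifold \cite[Theorem 4.26]{Sw}, and formulated a manifold $g$-conjecture. Novik and Swartz \cite{NS1}, \cite{NS2} and Murai and Nevo \cite{MN} developed this principle into the statement that a homological correction of the $g$-vector, the $\tg$-vector, is an M-vector for every closed orientable homology manifold whose links have the weak Lefschetz property. The work of Adiprasito \cite{Ad} and of Papadakis and Petrotou \cite{PP} has since supplied that property; see also \cite{APP} and \cite{KX}. We refer to the resulting statement as the $g$-theorem for manifolds.

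Second, Swartz found all $f$-vectors of several four-manifolds, including $S^1 \times S^3$ \cite[Theorem 5.2]{Sw}. The two $S^2$-bundles over the circle had been settled by Walkup \cite{Wal}, and the nonorientable $S^3$-bundle was settled by Chestnut, Sapir and Swartz \cite{CSS}. For sphere bundles over the circle of higher dimension, \cite{Sw} and \cite{CSS} determine the possible pairs $(f_0,f_1)$, but not the remaining face numbers. To our knowledge, spheres are the only closed manifolds of dimension five or more whose $f$-vectors have been characterized. See \cite{KN} for a survey, and \cite{GMN} for a recent solution for balls of dimensions five and six.

The $g$-theorem for manifolds turns out not to be enough for this purpose. Its upper bounds are sharp when there are many vertices to spare \cite[Section 2]{Sw35}, but they are not sharp in general. In Section \ref{inequalities} we prove a stronger necessary condition, Theorem \ref{main}. It applies to every $(d-1)$-dimensional $\F_2$-homology manifold without boundary, orientable or not. Each nonzero Betti number $\beta_j$ with $j<\lfloor d/2\rfloor$ excludes {\it all} monomials of degree $j+1$ in a set of $d+1-j$ variables from an order ideal counted by $\tg$.

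In Section \ref{constructions} we show that for $j=1$ there are no further restrictions. This gives Theorem \ref{bundles}, an explicit numerical characterization of the $f$-vectors of both $S^{d-2}$-bundles over $S^1$, for all $d\ge4$ and all numbers of vertices. It also characterizes the $\tg$-vectors of all $\F_2$-homology manifolds with $\beta_1\neq0$. We do not know whether Theorem \ref{main} is sharp for $j \ge 2$, and we prove it only for $\F_2$ coefficients.

\section{Notations and conventions}

We fix $d \ge 4$ and put $m=\lfloor d/2 \rfloor$. A {\it homology manifold} is a connected pure simplicial complex in which the link of each nonempty face has the $\F_2$-homology of a sphere of the same dimension as the link. It is a {\it homology sphere} if this also holds for the empty face. Every triangulation of a closed connected topological manifold is a homology manifold. The letter $\Delta$ always denotes a $(d-1)$-dimensional homology manifold with vertex set $[n]$, and $\beta_i$ is its $i$-th reduced Betti number over $\F_2$.

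Let $f_i$ be the number of $i$-dimensional faces, with $f_{-1}=1$. Define $h_i$ and $g_i$ by
$$\sum_i h_i x^i=\sum_i f_{i-1}x^i(1-x)^{d-i}, \qquad g_i=h_i-h_{i-1}.$$
By Klee's equations \cite{Kl}, the {\it $g$-vector} $(g_0,\dots,g_m)$ and the Euler characteristic determine the $f$-vector. Following \cite{MN}, the {\it $\tg$-vector} has entries
$$\tg_i=g_i-\binom{d+1}{i}\sum_{l=0}^{i-1}(-1)^l\beta_{i-l-1}, \qquad 0 \le i \le m.$$
We write $N=n-d-1=g_1=\tg_1$.

Up to homeomorphism there are two $S^{d-2}$-bundles over $S^1$, the product and a nonorientable one \cite{Ste}. For either of them,
\begin{equation} \label{tg bundle}
\tg_i=g_i-(-1)^i\binom{d+1}{i}, \qquad 2 \le i \le m.
\end{equation}

An {\it order ideal} is a nonempty set of monomials which is closed under taking divisors. Its {\it degree sequence} lists how many monomials it has in each degree, and such sequences are the {\it M-vectors}. If $x=\binom{x_i}{i}+\dots+\binom{x_l}{l}$ with $x_i>\dots>x_l\ge l\ge1$, then $x^{\langle i\rangle}=\binom{x_i+1}{i+1}+\dots+\binom{x_l+1}{l+1}$. We set $0^{\langle i\rangle}=0$.

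The face ring of a complex $\Gamma$ over a field $K$ is denoted $K[\Gamma]$, and $x_\sigma=\prod_{v\in\sigma}x_v$. We use the following standard facts \cite{St}, where $K$ has characteristic two.
\begin{itemize}
\item If $\Gamma$ is pure with facets of cardinality $e$, then $e$ linear forms are a linear system of parameters (l.s.o.p.) exactly when their restrictions to each facet are independent. In that case the monomials $x_\sigma$, $\sigma\in\Gamma$, generate $K[\Gamma]$ as a module over the subring generated by the l.s.o.p.
\item If $\Gamma$ is a homology sphere, then the quotient of $K[\Gamma]$ by an l.s.o.p.\ is a Poincar\'e duality algebra with top degree $e$.
\item The closed star of a nonempty face of $\Delta$ is Cohen--Macaulay.
\end{itemize}

\section{Inequalities} \label{inequalities}

The goal of this section is the following theorem. Its first assertion is the $g$-theorem for manifolds over $\F_2$, and the bound on $N$ is of the type found by Brehm and K\"uhnel \cite{BK}. The restriction on the monomials is the new part.

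\begin{thm} \label{main}
The $\tg$-vector of $\Delta$ is the degree sequence of an order ideal $\OO$ in variables $z_1,\dots,z_N$. Moreover, $\OO$ can be chosen so that the following holds for every $j$ with $1\le j<m$ and $\beta_j\neq0$. We have $N\ge d+1-j$, and every monomial in $\OO$ has total degree at most $j$ in the last $d+1-j$ variables.
\end{thm}

The proof uses the idea of Papadakis and Petrotou \cite{PP} of differentiating, in characteristic two, an identity whose coefficients are squares. As in \cite{AHKKS}, the vertices are placed on the moment curve.

Let $k$ be the algebraic closure of $\F_2$, let $K=k(t_1,\dots,t_n)$ be the field of rational functions, and set
$$\theta_a=\sum_{v=1}^n t_v^a x_v, \qquad a \ge 0.$$
We identify the vertex $v$ with $t_v \in K$. For a finite set $X\subseteq K$, let $\Sigma(X)$ be the sum of its elements and let $V(X)$ be the product of $x+x'$ over all two-element subsets $\{x,x'\}$ of $X$. For nonempty $\sigma\subseteq[n]$ define a point $\xi^\sigma\in K^n$ by $\xi^\sigma_v=V(\sigma - v)/V(\sigma)$ if $v\in\sigma$, and $\xi^\sigma_v=0$ otherwise. Lagrange interpolation gives
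\begin{equation} \label{lagrange}
\theta_a(\xi^\sigma)=\begin{cases} 0, & a\le|\sigma|-2,\\ 1, & a=|\sigma|-1,\\ \Sigma(\sigma), & a=|\sigma|.\end{cases}
\end{equation}
A comparison of factors shows that
\begin{equation} \label{monomial}
x_\rho(\xi^\sigma)=\frac{V(\sigma - \rho)}{V(\rho)V(\sigma)} \qquad \mbox{for } \rho\subseteq\sigma.
\end{equation}
For $\rho\subseteq[n]$ let $D_\rho=\prod_{v\in\rho}\partial/\partial t_v$. These operators commute with multiplication by squares in $K$.

\begin{lem} \label{derivative}
Let $X\subseteq\{t_1,\dots,t_n\}\cup k$ have $2r+1$ elements. For $\rho\subseteq[n]$ put $W=V(\rho)^2V(X - \rho)^2$ if $\rho\subseteq X$, and $W=0$ otherwise.
\begin{enumerate}
\item[(a)] If $|\rho|=r$, then $D_\rho V(X)=W$.
\item[(b)] If $|\rho|=r+1$, then $D_\rho V(X)=0$ and $D_\rho\big(\Sigma(X)V(X)\big)=W$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\rho\subseteq X$. Both $V(X)$ and $\Sigma(X)V(X)$ are determinants $\det(x^a)$ with a column for each $x\in X$. In the first the exponents are $0,\dots,2r$, of which $r$ are odd. In the second they are $0,\dots,2r-1,2r+1$, of which $r+1$ are odd. Differentiating the column of $t_v$ leaves zeros in the rows with even exponent and $1,t_v^2,t_v^4,\dots$ in the others. If $|\rho|$ exceeds the number of odd exponents, the result is singular. If the two numbers agree, it is block triangular, and its blocks are the Vandermonde matrices of the squares of the elements of $\rho$ and of $X - \rho$.
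\end{proof}

We need a Lefschetz theorem for these particular linear forms. It is a variant of the results of \cite{PP} and \cite{AHKKS}, and we include the short proof. The functional $\Phi$ below is the usual formula for the degree map as a sum over facets; compare \cite{KX}.

\begin{prop} \label{lefschetz}
Let $\Gamma$ be a homology sphere on a subset of $[n]$ with facets of cardinality $e\ge 2i+1$. Then multiplication by $\theta_e$ on $K[\Gamma]/\langle\theta_0,\dots,\theta_{e-1}\rangle$ is injective in degree $i$.
\end{prop}

\begin{proof}
Vandermonde determinants are nonzero, so $\theta_0,\dots,\theta_{e-1}$ is an l.s.o.p. For $f\in K[\Gamma]$ let $\Phi(f)=\sum_\sigma f(\xi^\sigma)V(\sigma)$, where $\sigma$ runs over the facets. By (\ref{monomial}), for every face $\rho$,
\begin{equation} \label{phi}
V(\rho)\,\Phi(x_\rho f)=\sum_{\sigma\supseteq\rho}f(\xi^\sigma)V(\sigma - \rho).
\end{equation}
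The case $a=0$ of (\ref{lagrange}) says that $V$, viewed as a cochain, vanishes on the boundary of every simplex with at least two vertices. So it vanishes on the mod two fundamental cycle of $\lk\rho$, and $\Phi(x_\rho)=0$, whenever $|\rho|<e$. Also $\Phi(\theta_af)=0$ for $a\le e-2$, and $\Phi(\theta_{e-1}f)=\Phi(f)$. Hence $\Phi$ is zero in all degrees below $e$, and it induces a functional on the degree $e$ part of the quotient. This functional is nonzero on $x_\sigma$ for any facet $\sigma$.

Suppose $f$ has degree $i$ and $\theta_ef$ is zero in the quotient. Take any face of cardinality $e-i$ and write it as a disjoint union $\eta\cup\rho$ with $|\rho|=i+1$. Since $\Phi(x_\eta f^2\theta_e)=0$, equations (\ref{lagrange}) and (\ref{phi}) give
$$\sum_{\sigma\supseteq\eta}f(\xi^\sigma)^2\,\big(\Sigma(\eta)+\Sigma(\sigma - \eta)\big)\,V(\sigma - \eta)=0.$$
Here $|\sigma - \eta|=2i+1$. Apply $D_\rho$, use Lemma \ref{derivative}(b), and take the square root. We obtain
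$$\sum_{\sigma\supseteq\eta\cup\rho}f(\xi^\sigma)\,V\big(\sigma - (\eta\cup\rho)\big)=0,$$
so $\Phi(x_{\eta\cup\rho}f)=0$. These monomials span the quotient in degree $e-i$. By Poincar\'e duality $f$ is zero in the quotient.
\end{proof}

Now let $R=K[\Delta]$ and $A=R/\langle\theta_0,\dots,\theta_d\rangle$. Note that we divide by $d+1$ forms. Let $E$ be a $K$-vector space with basis $\epsilon_0,\dots,\epsilon_d$, and let $\iota_v$ be contraction on $\bigwedge E$ with the functional $\epsilon_a\mapsto t_v^a$. These operators commute and square to zero. Put $\iota_\sigma=\prod_{v\in\sigma}\iota_v$. For an $(i-1)$-cocycle $c$ of $\Delta$ and $\phi\in\bigwedge^iE$, define
$$q(\phi,c)=\sum_{\sigma\in\Delta,\ |\sigma|=i}c(\sigma)\,(\iota_\sigma\phi)\,x_\sigma.$$

It is known that cohomology contributes to the socle \cite{NS1}, and that a suitable quotient has Hilbert function $\tg$ \cite{MN}, \cite{MNY}. We need these facts with explicit representatives. The proof uses the partition complex of Adiprasito and Yashfe \cite{AY}.

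\begin{prop} \label{socle}
For $1\le i\le m$ the map $\phi\otimes[c]\mapsto q(\phi,c)$ is a well-defined injection $\bigwedge^iE\otimes\tilde{H}^{i-1}(\Delta;K)\to A_i$. Its image $Q_i$ is annihilated by every variable, and $\dim_K A_i/Q_i=\tg_i$.
\end{prop}

\begin{proof}
For $\tau\in\Delta$ let $R_\tau$ be the face ring of the closed star of $\tau$, so that $R_\emptyset=R$. Set $C^r=\bigoplus_{|\tau|=r}R_\tau$, and let $\delta:C^r\to C^{r+1}$ be the sum of the restriction maps $R_{\tau - w}\to R_\tau$. In degree zero $(C,\delta)$ is the augmented cochain complex of $\Delta$. In the multidegree of a monomial with support $\sigma\neq\emptyset$ it is the augmented cochain complex of the closed star of $\sigma$. Thus $C$ is exact in positive degrees.

Consider the double complex with terms $\bigwedge^lE\otimes (C^r)_{i-l}$ and with differentials $\delta$ and the Koszul differential $\partial=\sum_v\iota_v\otimes x_v$ of $\theta_0,\dots,\theta_d$. Let $T$ be its total complex, graded by $r-l$. The rows with $l<i$ are exact. Hence projection to the row $l=i$ gives
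\begin{equation} \label{rows}
H^{-l}(T)\cong{\textstyle\bigwedge^i}E\otimes\tilde{H}^{i-l-1}(\Delta;K).
\end{equation}

The columns compute Koszul homology $H_l(C^r)_i$. For $\tau\neq\emptyset$ the sequence $\theta_0,\dots,\theta_{d-1}$ is regular on $R_\tau$. So $H_l(R_\tau)=0$ for $l\ge2$, and $H_1(R_\tau)_i$ is the kernel of $\theta_d$ on $R_\tau/\langle\theta_0,\dots,\theta_{d-1}\rangle$ in degree $i-1$. Suppose $\tau$ is a vertex $v$. Eliminate $x_v$ using $\theta_0$ and note that
$$\theta_a+t_v\theta_{a-1}=\sum_{w\neq v}t_w^{a-1}(t_w+t_v)x_w.$$
After rescaling the variables, our quotient becomes $K[\lk v]/\langle\theta_0,\dots,\theta_{d-2}\rangle$ and $\theta_d$ becomes $\theta_{d-1}$. Since $d-1\ge2(i-1)+1$, Proposition \ref{lefschetz} gives $H_1(R_v)_i=0$.

Therefore the subcomplex of $T$ formed by the columns $r\ge1$ has no cohomology in total degrees at most zero. So projection to the column $r=0$ is an isomorphism $H^{-l}(T)\to H_l(R)_i$ for $l\ge1$, and an injection $H^0(T)\to A_i$. The Euler characteristic of the Koszul complex of $R$ in degree $i$ is $g_i$. Together with (\ref{rows}), this shows that the cokernel of the injection has dimension $\tg_i$.

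To identify the injection, define $\zeta^r\in\bigwedge^rE\otimes (C^r)_{i-r}$ for $0\le r\le i$ by
$$\zeta^r_\tau=\sum_{\sigma\supseteq\tau,\ |\sigma|=i}c(\sigma)\,\iota_{\sigma - \tau}\phi\otimes x_{\sigma - \tau}.$$
Then $\zeta^0=q(\phi,c)$, $\zeta^i=\phi\otimes c$ and $\delta\zeta^i=0$. Let $|\tau|=r+1\le i$. The terms indexed by $w\in\tau\subseteq\sigma$ occur in both $(\delta\zeta^r)_\tau$ and $\partial\zeta^{r+1}_\tau$, and cancel in the sum. What is left in $R_\tau$ is
$$(\delta\zeta^r+\partial\zeta^{r+1})_\tau=\sum_{\eta}\Big(\sum_{w\in\eta}c(\eta - w)\Big)\,\iota_{\eta - \tau}\phi\otimes x_{\eta - \tau},$$
where $\eta$ runs over the faces of cardinality $i+1$ containing $\tau$. This is zero because $c$ is a cocycle. So $(\zeta^0,\dots,\zeta^i)$ is a cocycle of $T$, and the injection sends $\phi\otimes[c]$ to $q(\phi,c)$.

Finally, the image of $q(\phi,c)$ in $R_v$ is $\partial\zeta^1_v\in\langle\theta_0,\dots,\theta_d\rangle R_v$. Multiplication by $x_v$ on $R$ factors through $R_v$, so $x_vq(\phi,c)=0$ in $A$.
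\end{proof}

It follows that $B=A/(Q_1\oplus\dots\oplus Q_m)$ is a graded algebra with $\dim_KB_i=\tg_i$ for $i\le m$. It is a quotient of
$$S=K[x_1,\dots,x_n]/\langle\theta_0,\dots,\theta_d\rangle,$$
which is a polynomial ring in $N$ variables. One nonzero class in $H^j(\Delta)$ produces $\binom{d+1}{j+1}$ relations of degree $j+1$ in $B$. This is also the number of monomials of degree $j+1$ in $d+1-j$ variables. The main step is to show that these relations remain independent on a subspace of that dimension.

\begin{prop} \label{restriction}
Suppose $1\le j<m$ and $\beta_j\neq0$, and let $s=d+1-j$. Then $N\ge s$, and there are $N-s$ linear forms in $S$ such that the quotient of $B$ by these forms is zero in degree $j+1$.
\end{prop}

\begin{proof}
Let $i=j+1$, so $s+i=d+2$. Proposition \ref{socle} gives
$$\binom{N+i-1}{i}=\dim_KS_i\ge\dim_K Q_i\ge\binom{d+1}{i},$$
and hence $N\ge s$. Fix a $j$-cocycle $c$ with values in $\F_2$ which is not a coboundary. Extend it by zero to all $i$-subsets of $[n]$, and regard each $q(\phi,c)$ as a polynomial.

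Choose $Y\subseteq k$ with $|Y|=N-s$. For $X\subseteq[n]$ let $P(X)=\prod_{v\in X}\prod_{y\in Y}(t_v+y)$, so that
\begin{equation} \label{union}
V(X\cup Y)=V(X)P(X)V(Y).
\end{equation}
Put $\lambda_v=P(\{v\})\,\xi^{[n]}_v$. By (\ref{lagrange}), $\sum_v\lambda_vt_v^a=0$ for $a\le n-2-|Y|=d+s-1$. Take new variables $u_0,\dots,u_{s-1}$, write $u(t)=\sum_bu_bt^b$, and define
$$\pi:K[x_1,\dots,x_n]\to K[u_0,\dots,u_{s-1}], \qquad \pi(x_v)=\lambda_v\,u(t_v).$$
This homomorphism is surjective and kills $\theta_0,\dots,\theta_d$. It therefore identifies $K[u_0,\dots,u_{s-1}]$ with the quotient of $S$ by $N-s$ linear forms. It is enough to prove that the forms $\pi(q(\phi,c))$, $\phi\in\bigwedge^iE$, span the degree $i$ part of this ring. Suppose instead that a nonzero linear functional $L$ vanishes on all of them.

Step 1: We use $L$ to select $\phi$. The polynomial
$$F(T_1,\dots,T_i)=L\big(u(T_1)\cdots u(T_i)\big)$$
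is nonzero and symmetric, and has degree at most $s-1$ in each variable. So it is a linear combination of Schur polynomials whose partitions have largest part at most $s-1$. Multiplying by the Vandermonde determinant gives a nonzero linear combination of determinants $\det(T_h^{a_l})$ with $0\le a_1<\dots<a_i\le s+i-2=d$. In other words, there is a nonzero $\phi\in\bigwedge^iE$ such that $\iota_\sigma\phi=V(\sigma)F(\sigma)$ for all $i$-subsets $\sigma$. Set
$$q=q(\phi,c)=\sum_\sigma c(\sigma)V(\sigma)F(\sigma)\,x_\sigma.$$

Step 2: We show that $q(\xi^\tau)=0$ for every $\tau\subseteq[n]$ with $|\tau|=d+2$. Write $\bar\sigma=[n] - \sigma$. By (\ref{monomial}),
$$L(\pi(x_\sigma))=\frac{F(\sigma)P(\sigma)V(\bar\sigma)}{V(\sigma)V([n])}.$$
Multiply the equation $L(\pi(q))=0$ by $V([n])P([n])V(Y)$. By (\ref{union}) and $c(\sigma)=c(\sigma)^2$, the result is
$$\sum_\sigma\big(c(\sigma)F(\sigma)P(\sigma)\big)^2\,V(\bar\sigma\cup Y)=0.$$
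Each set $\bar\sigma\cup Y$ has $2N-1$ elements, and $\rho=[n] - \tau$ has $N-1$ elements. Moreover, $\rho\subseteq\bar\sigma\cup Y$ if and only if $\sigma\subseteq\tau$. Apply $D_\rho$, use Lemma \ref{derivative}(a), and take the square root to get
$$\sum_{\sigma\subseteq\tau}c(\sigma)F(\sigma)P(\sigma)\,V\big((\tau - \sigma)\cup Y\big)=0.$$
By (\ref{union}) and (\ref{monomial}), the left-hand side equals
$$P(\tau)V(Y)\sum_{\sigma\subseteq\tau}c(\sigma)F(\sigma)V(\tau - \sigma)=P(\tau)V(Y)V(\tau)\,q(\xi^\tau).$$

Step 3: We show that $q=0$ in $S$. By (\ref{lagrange}), evaluation at $\xi^\tau$ is defined on $S$ when $|\tau|=d+2$. Fix $Z\subseteq[n]$ with $|Z|=s$. For $i$-subsets $\sigma,\sigma'$ of $[n] - Z$ we have $x_\sigma(\xi^{Z\cup\sigma'})\neq0$ if and only if $\sigma=\sigma'$. So the evaluations at the points $\xi^{Z\cup\sigma'}$ are independent functionals on $S_i$. There are $\binom{n-s}{i}=\binom{N+i-1}{i}=\dim_KS_i$ of them, and by Step 2 they all vanish on $q$.

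Thus $q(\phi,c)=0$ in $A$ although $\phi\otimes[c]\neq0$. This contradicts Proposition \ref{socle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $B=S/J$. For each relevant $j$, the conclusion of Proposition \ref{restriction} is a nonempty Zariski open condition on the linear forms. As $K$ is infinite, there is a basis $z_1,\dots,z_N$ of $S_1$ such that, for all these $j$ at once, $J+\langle z_1,\dots,z_{N-s}\rangle$ contains $S_{j+1}$, where $s=d+1-j$.

Use the reverse lexicographic order with $z_1<\dots<z_N$. A monomial of degree $j+1$ in the last $s$ variables is congruent modulo $J$ to a form in $\langle z_1,\dots,z_{N-s}\rangle$. All monomials of that form are smaller, so the given monomial lies in the initial ideal of $J$. Let $\OO$ consist of the monomials of degree at most $m$ outside this initial ideal.
\end{proof}

\begin{prob}
Does Theorem \ref{main} hold for orientable homology manifolds over an arbitrary field?
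\end{prob}

\section{Constructions} \label{constructions}

To realize the vectors allowed by Theorem \ref{main} when $j=1$, we build a $d$-ball from an order ideal and add a handle to its boundary. The balls are relatives of those of Billera and Lee \cite{BL} and of Kalai's squeezed balls \cite{Ka}. The difference is that every facet ends in a run of consecutive vertices which slides along the vertex set, as in K\"uhnel's triangulations \cite{Ku}. This keeps the two ends of the ball far enough apart to be glued.

Encode a monomial of degree at most $m$ as $z_{a_0}z_{a_1}\cdots z_{a_{m-1}}$, where $a_0\ge a_1\ge\dots\ge a_{m-1}\ge0$ and $z_0=1$. We identify it with $\av=(a_0,\dots,a_{m-1})$. A finite order ideal of such monomials is {\it shifted} if it is closed downward in the componentwise order on these sequences. Write $[x,y]$ for an interval of integers. For $1\le h\le m-1$ let $l_h(\av)=a_0+2h-2-a_h$, and define
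$$\sigma(\av)=\bigcup_{h=1}^{m-1}\{l_h(\av),\,l_h(\av)+1\}\ \cup\ [a_0+2m-2,\ a_0+d].$$
So $\sigma(\av)$ comes from $[a_0,a_0+d]$ by moving the $h$-th pair $a_h$ steps to the left. It consists of $d+1$ nonnegative integers, and its final interval has at least three of them. Let $\Gamma(\OO)$ be the complex with facets $\sigma(\av)$, $\av\in\OO$.

\begin{lem} \label{ball}
If $\OO$ is shifted, then $\Gamma(\OO)$ is a PL $d$-ball, and the $g$-vector of its boundary is the degree sequence of $\OO$.
\end{lem}

\begin{proof}
Order the facets lexicographically by $\av$. Let $\rho(\mathbf{0})=\emptyset$, and for $\av\neq\mathbf{0}$ let
$$\rho(\av)=\{l_h(\av):h\ge1,\ a_h>0\}\cup\{a_0+d\}.$$
We claim that this order is a shelling with restriction faces $\rho(\av)$.

First, deleting an element of $\rho(\av)$ from $\sigma(\av)$ leaves a subset of an earlier facet. For the element $l_h(\av)$, subtract one from each $a_{h'}$ with $h'\ge h$ and $a_{h'}=a_h$. This moves an interval beginning at $l_h(\av)$ one step to the right and changes nothing else. For the element $a_0+d$, subtract one from every positive entry of $\av$. This moves an interval ending at $a_0+d$ one step to the left and changes nothing else.

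Second, suppose $\rho(\av)\subseteq\sigma(\av')$ with $\av'$ no later than $\av\neq\mathbf{0}$. The vertex $a_0+d$ forces $a_0'=a_0$. The numbers $l_h(\av)$ differ by at least two, so each pair of $\sigma(\av')$ contains at most one of them. Hence, if $a_h>0$, then $l_h(\av)$ is not in the first $h-1$ pairs of $\sigma(\av')$. So $l_h(\av)\ge l_h(\av')$, which means $a'_h\ge a_h$. Thus $\av'=\av$, and the claim follows. Since $|\rho(\av)|$ is the degree of $\av$, the $h$-vector of $\Gamma(\OO)$ is the degree sequence of $\OO$ followed by zeros.

Next we check that a ridge $\tau$ lies in at most two facets. Call a maximal interval in a set a block. In a facet the last block has at least three elements and all other blocks have even size. If $\tau$ has an odd block other than its last, the missing vertex must be adjacent to that block. Otherwise it must be adjacent to the last block, since any other choice creates either a last block of size one or an earlier block of odd size. In each case there are at most two choices.

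A shellable complex with this property is a PL ball or sphere \cite{DK}. Ours is a ball because $h_{d+1}=0$. The boundary of a $d$-ball has $g_i=h_i-h_{d+1-i}$, where $h$ is the $h$-vector of the ball, and here $h_{d+1-i}=0$ for $i\le m$.
\end{proof}

We recall handle addition \cite{Wal}, \cite[Section 1]{CSS}. Take two disjoint facets of a PL $(d-1)$-sphere and a bijection between them such that matched vertices have distance at least three in the graph. Remove the two facets and identify their boundaries. No other faces are identified, and the result is a triangulation of an $S^{d-2}$-bundle over $S^1$. It is orientable if and only if the bijection reverses the orientations that the two facets inherit from the sphere.

\begin{prop} \label{realize}
Let $N=d+p$ with $p\ge0$. Let $\OO$ be a shifted order ideal of degree at most $m$ whose variables are $z_1,\dots,z_N$, and in which every monomial has degree at most one in $z_{p+1},\dots,z_N$. Then the degree sequence of $\OO$ is the $\tg$-vector of a triangulation of an $S^{d-2}$-bundle over $S^1$. If $p\ge1$, then both bundles occur.
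\end{prop}

\begin{proof}
Let $n=N+d+1$ and $\Gamma=\Gamma(\OO\cup\{z_{N+1},\dots,z_{N+d}\})$. Its vertex set is $[0,n+d-1]$. The ridges $\tau=[0,d-1]$ and $\tau'=[n,n+d-1]$ each lie in only one facet, so they are facets of $\partial\Gamma$. Match $v\in\tau$ with $n+v$.

By hypothesis $a_1\le p$ for every facet $\sigma(\av)$, so its largest and smallest vertices differ by at most $d+p=N$. Hence all neighbors of $v$ are at most $v+N$. A facet containing $n+v$ has $a_0>N$ and is therefore an interval. Hence all neighbors of $n+v$ are at least $n+v-d=v+N+1$. So we can add a handle to $\partial\Gamma$.

This lowers $f_{i-1}$ by $\binom{d}{i}$ for $1\le i<d$. Modulo $x^d$ it therefore adds $(1-x)^{d+1}-(1-x)$ to $\sum g_ix^i$. So $g_1$ drops from $N+d$ to $N$, and $g_i$ changes by $(-1)^i\binom{d+1}{i}$ for $2\le i\le m$. By Lemma \ref{ball} and (\ref{tg bundle}), the $\tg$-vector of the bundle is the degree sequence of $\OO$.

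Now assume $p\ge1$, and let $\omega$ be the transposition of the vertices $d$ and $d+1$. Let $\Gamma_-$ and $\Gamma_+$ be generated by the facets of $\Gamma$ with $a_0\le2$ and $a_0\ge2$ respectively. Every facet with $a_0=2$ contains $[d,d+2]$, so $\omega$ maps it to itself. Put
$$\Gamma'=\Gamma_-\cup\omega(\Gamma_+).$$

The shelling of $\Gamma$ carries over to $\Gamma'$ with restriction faces of the same sizes. Indeed, nothing changes when $a_0\le2$. When $a_0\ge3$, the earlier facets produced in the proof of Lemma \ref{ball} lie in $\Gamma_+$, as do all facets containing the vertex $a_0+d$. Furthermore, every ridge of a facet with $a_0\ge3$ has a vertex larger than $d+1$, so it lies in no facet with $a_0\le1$. Thus the facets of $\Gamma'$ containing a given ridge are all in $\Gamma_-$ or all in $\omega(\Gamma_+)$, and there are at most two. So $\Gamma'$ is a PL ball with the same $h$-vector as $\Gamma$, and $\tau$ and $\tau'$ are facets of its boundary. Since $N\ge d+1$, the bounds on the neighbors of $v$ and $n+v$ still hold. The same matching therefore gives a second bundle with the same $\tg$-vector.

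To compare the two, use the chain of adjacent facets $[b,b+d]$, $0\le b\le N+d$, in $\Gamma$ and the corresponding chain in $\Gamma'$. Orient the balls so that they agree on $[0,d]$, and hence on $[2,d+2]$. As $\omega$ is an odd permutation of $[2,d+2]$, it carries the orientation of $\Gamma$ to the opposite of the orientation of $\Gamma'$ along the rest of the chain. But $\omega$ fixes the last facet pointwise. So the two balls induce the same orientation on $\tau$ and opposite orientations on $\tau'$. Exactly one of the two bundles is orientable.
\end{proof}

It remains to put the condition on $\OO$ in numerical form. Fix $p\ge0$ and let $p_i=\binom{p+i-1}{i}$, the number of monomials of degree $i\ge1$ in $p$ variables. For $i\ge2$ and $0\le x\le p_i+dp_{i-1}$ define $x^{[i]}$ as follows. If $x\le p_i$, then $x^{[i]}=x^{\langle i\rangle}$. Otherwise write $x=p_i+rp_{i-1}+y$ with $0\le y<p_{i-1}$, and set
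$$x^{[i]}=p_{i+1}+rp_i+y^{\langle i-1\rangle}.$$

\begin{thm} \label{bundles}
Let $d\ge4$, let $\gamma=(1,\gamma_1,\dots,\gamma_m)$ be a sequence of nonnegative integers, and put $p=\gamma_1-d$. The following are equivalent.
\begin{enumerate}
\item[i.] $\gamma$ is the $\tg$-vector of a triangulation of an $S^{d-2}$-bundle over $S^1$.
\item[ii.] $\gamma$ is the $\tg$-vector of a $(d-1)$-dimensional homology manifold with $\beta_1\neq0$.
\item[iii.] $p\ge0$, and $\gamma$ is the degree sequence of an order ideal in $z_1,\dots,z_{p+d}$ which is disjoint from the ideal $M=\langle z_{p+1},\dots,z_{p+d}\rangle^2$.
\item[iv.] $p\ge0$, \ $\gamma_2\le\binom{p+1}{2}+dp$, \ and \ $\gamma_{i+1}\le\gamma_i^{[i]}$ for $2\le i<m$.
\end{enumerate}
If these hold and $p\ge1$, then $\gamma$ is realized by both bundles. If they hold and $p=0$, then $\gamma$ is realized only by $S^1\times S^{d-2}$ when $d$ is odd, and only by the nonorientable bundle when $d$ is even.
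\end{thm}

\begin{proof}
Clearly i $\to$ ii, and ii $\to$ iii is the case $j=1$ of Theorem \ref{main}.

List the monomials of degree $i$ outside $M$ in increasing lexicographic order, where $z_{p+d}>\dots>z_1$. The list begins with the $p_i$ monomials in $z_1,\dots,z_p$. It continues with the multiples of $z_{p+1}$, then those of $z_{p+2}$, and so on. For $i\ge2$ each of these $d$ groups has $p_{i-1}$ members. Let $\OO(\gamma)$ consist of the first $\gamma_i$ monomials in each degree $i\le m$, provided there are that many.

There are $\binom{p+1}{2}+dp$ quadratic monomials outside $M$. For $i\ge2$, count the monomials of degree $i+1$ outside $M$ whose divisors of degree $i$ all lie among the first $x$ in the list. If $x\le p_i$, this is Macaulay's count $x^{\langle i\rangle}$ \cite[II.2]{St}. If $x=p_i+rp_{i-1}+y$, there are $p_{i+1}$ such monomials in $z_1,\dots,z_p$, another $p_i$ for each of the $r$ complete groups, and $y^{\langle i-1\rangle}$ for the incomplete group. In both cases the total is $x^{[i]}$. So iv holds if and only if $\OO(\gamma)$ exists and is an order ideal.

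By a theorem of Shakin \cite{Sh} (see also \cite{MP}), every homogeneous ideal containing $M$ has the same Hilbert function as the sum of $M$ and a lexicographic ideal. Hence iii implies that $\OO(\gamma)$ is an order ideal, and iii $\to$ iv.

If iv holds, then $\OO(\gamma)$ is shifted, because lowering the index of a variable in a monomial outside $M$ gives an earlier monomial outside $M$. Proposition \ref{realize} now gives iv $\to$ i, with both bundles when $p\ge1$. When $p=0$ there are $2d+1$ vertices. By \cite[Theorem 4.1]{CSS} or \cite{BD}, the only bundle with such a triangulation is the one named in the statement.
\end{proof}

Both bundles have Euler characteristic zero. So Theorem \ref{bundles}, equation (\ref{tg bundle}) and Klee's equations list all of their $f$-vectors. For $d=4$ and $d=5$ condition iv reduces to $\binom{d+1}{2}\le g_2\le\binom{g_1+1}{2}$, and we recover the results of \cite{Wal}, \cite{Sw} and \cite{CSS}. From $d=6$ on, it is stronger than these inequalities together with the M-vector condition.

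\begin{example}
Let $d=6$ and $n=14$, so $p=1$. Condition iv reads $0\le\tg_3\le\tg_2\le7$. A triangulation of $S^1\times S^4$ whose graph is complete on $14$ vertices has $\tg_2=7$ and $f_2=245+\tg_3$. The possible numbers of triangles are therefore exactly $245,\dots,252$. Since $7^{\langle2\rangle}=11$, the M-vector condition would allow up to $256$.
\end{example}

We also obtain an upper bound theorem.

\begin{cor}
Among the $n$-vertex triangulations of a given $S^{d-2}$-bundle over $S^1$, if there are any, the maximum of $f_{i-1}$ for $1\le i\le m$ is
$$\binom{n-d}{i}+d\binom{n-d-1}{i-1}+(i-1)\binom{d+1}{i}.$$
One triangulation attains all of these maxima.
\end{cor}

\begin{proof}
Write $g(x)=(1-x)\sum h_ix^i$. Then $\sum f_{i-1}y^i=(1+y)^{d+1}g(y/(1+y))$, so $f_{i-1}$ is a nonnegative combination of $g_0,\dots,g_i$. By Theorem \ref{bundles} these are simultaneously maximized by the order ideal of all monomials of degree at most $m$ outside $M$. For this order ideal, modulo $x^{m+1}$,
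$$g(x)=\frac{1+dx}{(1-x)^p}+(1-x)^{d+1}-1+(d+1)x, \qquad p=n-2d-1.$$
Substituting and taking the coefficient of $y^i$ gives the formula.
\end{proof}

The natural next case is that of the other products of spheres. Theorem \ref{main} gives a necessary condition for them, but we have no matching construction.

\begin{prob}
Let $2\le j<m$. For $N$ sufficiently large, is every sequence allowed by Theorem \ref{main} the $\tg$-vector of a triangulation of $S^j\times S^{d-1-j}$?
\end{prob}

\end{document}
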